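\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\St}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
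\newcommand{\sw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Van}{\mathrm{Van}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The Doran--Thompson conjecture for Batyrev--Borisov mirror pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran and Thompson conjectured that mirror symmetry matches the Clemens--Schmid sequence of a Calabi--Yau degeneration with a four-term sequence attached to a morphism on the mirror, exchanging the weight and perverse Leray filtrations. We prove this for Batyrev--Borisov mirror pairs of every dimension, for the degeneration attached to an arbitrary nef toric line bundle on the mirror. The result holds on the whole stringy cohomology, and on ordinary cohomology for smooth models. We also show that the two filtrations are exchanged when each member of the pair carries both a degeneration and a fibration. Finally, we verify that a restriction on the degeneration is necessary: the unrestricted conjecture fails for the mirror of the intersection of two cubics.
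\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: the Doran--Thompson conjecture}
Mirror Calabi--Yau $n$-folds $X$ and $Y$ satisfy $h^{p,q}(Y)=h^{n-p,q}(X)$. One also expects the logarithm $\nu$ of the monodromy of a degeneration of $X$ to correspond to the cup product with a nef class on $Y$. A degeneration that is not maximal should then be mirror to a fibration, as proposed by Doran, Harder and Thompson \cite{DHT}. A degeneration equips cohomology with a weight filtration $W$, and a morphism equips it with a perverse Leray filtration $P$. Following the mirror P=W conjecture for log Calabi--Yau varieties \cite{HKP}, Doran and Thompson predicted that these filtrations are exchanged.

A degeneration $\cX$ over a disc is \emph{$K$-trivial} if $\omega_\cX$ is trivial. Its \emph{length} is the order of nilpotency of $\nu$ on $H^*_{\lim}(X)$.

\begin{conj}[{\cite[Conjecture 1.6]{DT}}]\label{conj}
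Let $\cX$ be a $K$-trivial semistable degeneration of Calabi--Yau $n$-folds of length $m+1$, and let $Y$ be mirror to its general fibre $X$. Then there is a surjective morphism $\pi\colon Y\to B$ to a projective variety of dimension $m$ such that, for all $p,q,l,k$,
\begin{equation}\label{DT1}
\dim\Gr_F^p\Gr^W_q\Gr^P_lH^k(Y)=\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}\Gr^P_{n+q-2p}H_{\lim}^{n+k-2p}(X).
\end{equation}
Moreover, for a suitable projective embedding of $B$, the complement $U=Y\setminus Z$ of the preimage $Z$ of a general hyperplane satisfies
\begin{equation}\label{DT2}
\dim\Gr_F^p\Gr^W_q\Gr^P_lH_c^k(U)=\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}\Gr^P_{n+q-2p+1}H^{n+k-2p}(\cX).
\end{equation}
\end{conj}

The two identities match the graded terms of the Clemens--Schmid sequence of $\cX$ with those of the \emph{mirror Clemens--Schmid sequence}
\[
\cdots\to H^k_c(U)\to H^k(Y)\xrightarrow{[Z]}H^{k+2}(Y)(1)\to H^{k+2}(U)(1)\to H_c^{k+2}(U)\to\cdots.
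\]
In \cite{DT} they are proved for Type II and some Type III degenerations of K3 surfaces and for one degeneration of the quintic threefold. For Tyurin degenerations of threefolds they are deduced there from a conjecture of \cite{DHT}. The geometric correspondence between degenerations and fibrations is studied further in \cite{DKY,BD}. We know of no earlier proof of the identities for a general class of mirror pairs of dimension at least three. Two questions have to be answered.

\begin{question}\label{qa}
Why should the weights of a degeneration and the perverse degrees of a morphism be computed by the same formula?
\end{question}

\begin{question}\label{qb}
How does the central fibre of $\cX$ record the cohomology of $Z$ that does not come from $Y$?
\end{question}

\subsection{Batyrev--Borisov mirror pairs}
Let $M$ and $N$ be dual lattices of rank $n+r$. Let $\Delta_1,\dots,\Delta_r\subset M_\R$ and $\nabla_1,\dots,\nabla_r\subset N_\R$ be dual nef-partitions, with Minkowski sums $\Delta$ and $\nabla$. They define mirror complete intersections of dimension $n$ in the toric varieties $\bP_\Delta$ and $\bP_\nabla$ \cite{BB1}. We assume that these are non-empty.

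\begin{defin}\label{def:adm}
A lattice polytope $\nabla_0\subset N_\R$ is \textbf{admissible} if the morphism $\bP_{\nabla+\nabla_0}\to\bP_\nabla$ is crepant. Admissible polytopes $\Delta_0\subset M_\R$ are defined in the same way.
\end{defin}

Thus the admissible polytopes are those of the nef line bundles on the crepant toric modifications of $\bP_\nabla$. Such a polytope gives a line bundle $L$ on the complete intersection $Y\subset\bP_{\nabla+\nabla_0}$. Its lattice points give a morphism $\pi$ from $Y$ onto a subvariety $B$ of a projective space, with $L=\pi^*\mathcal O(1)$. On the other side, the monomial--divisor correspondence \cite{AGM,Gro} attaches to $\nabla_0$ the family
\begin{equation}\label{eq:family}
X_t:\quad\sum_{\mu\in\Delta_i\cap M}c_{i,\mu}\,t^{\varphi(\mu)}x^\mu=0\quad(1\le i\le r),\qquad\varphi(\mu)=-\min\langle\mu,\nabla_0\rangle,
\end{equation}
with general coefficients. It extends to a $K$-trivial degeneration $\cX$ with Gorenstein toroidal singularities (Proposition \ref{prop:model}). Crepant resolutions need not exist. We therefore use stringy cohomology (Definition \ref{def:stringy}), which is ordinary cohomology in the smooth case.

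\begin{thm}[Theorem \ref{thm:B}, Corollary \ref{cor:smooth}]\label{intro:main}
For every admissible $\nabla_0$, the degeneration $\cX$ has length $\dim B+1$, and \eqref{DT1} and \eqref{DT2} hold in stringy cohomology. They hold in ordinary cohomology for every projective $K$-trivial semistable model of $\cX$ and every projective crepant resolution of $Y$.
\end{thm}

This includes the degenerations $h_1\cdots h_r+tg=0$ of Calabi--Yau hypersurfaces in projective space into unions of general hypersurfaces, in all dimensions (Section \ref{sec:ex}).

On each side of \eqref{DT1}, one of the filtrations $W$ and $P$ is trivial. The identity persists when all four are non-trivial. Choose a second admissible polytope $\Delta_0$. It defines a morphism on $X_t\subset\bP_{\Delta+\Delta_0}$ and a degenerating family $Y_t$.

\begin{thm}[Theorem \ref{thm:A}]\label{intro:double}
For all admissible $\Delta_0$ and $\nabla_0$, in stringy cohomology,
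\[
\dim\Gr_F^p\Gr^W_q\Gr^P_lH_{\lim}^k(Y)=\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}\Gr^P_{n+q-2p}H_{\lim}^{n+k-2p}(X).
\]
\end{thm}

When $\Delta_0$ and $\nabla_0$ are points, this is the duality of stringy Hodge numbers proved by Batyrev and Borisov \cite{BB1}.

\subsection{Hodge theory of toric Landau--Ginzburg models}
We combine the equations into a single potential by the Cayley trick, and split the cohomology of the resulting Landau--Ginzburg model along the faces of a cone $K$. This splitting goes back to Batyrev--Borisov \cite{BB1} and Borisov--Mavlyutov \cite{BM}. The function $\varphi$ subdivides $K$, and the subdivision can be read in two ways. As a subdivision of a Newton polytope, it governs the limit mixed Hodge structure of $X_t$. Here we rely on Katz and Stapledon \cite{KS}, who also computed stringy limit invariants of Calabi--Yau hypersurfaces. As a fan, it defines a toric morphism for which $L$ is relatively ample. We show that the decomposition theorem for this auxiliary morphism computes the perverse filtration of $\pi$ (Proposition \ref{prop:perv}). The same multiplicities, which are local $h$-polynomials in the sense of \cite{Sta,KS}, occur in both computations. This answers Question \ref{qa}.

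For Question \ref{qb} we add the equation of $Z$ to the potential. The new cone is dual to the cone that describes the total space $\cX$. Its faces are of two kinds. The first kind accounts for the cohomology of $Z$ coming from $Y$, and for the invariant cycles of $\cX$. The second kind accounts for the rest on both sides, by a symmetric formula. That vanishing cycles should be mirror to hypersurfaces is an idea of Gross, Katzarkov and Ruddat \cite{GKR}; see also \cite{HL}.

\subsection{Degenerations without a mirror fibration}
It was observed in \cite[Section 6]{DHT} that degenerations lying away from the points of maximally unipotent monodromy need not be mirror to fibrations. We check that this happens under the exact hypotheses of Conjecture \ref{conj}.

\begin{prop}[Proposition \ref{prop:cubics}]
The Batyrev--Borisov mirror of the intersection of two cubics in $\mathbb P^5$ has a projective $K$-trivial semistable degeneration of length two for which Conjecture \ref{conj} fails.
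\end{prop}

\begin{rem}
So Theorem \ref{intro:main} cannot be extended to all degenerations of Batyrev--Borisov varieties. We do not treat nef classes on $Y$ that do not come from a toric ambient space, or mirror pairs outside the Batyrev--Borisov construction.
\end{rem}

\subsection{Outline}
Section \ref{sec:filt} recalls the two filtrations and reformulates \eqref{DT2}. Section \ref{sec:BB} constructs the toric models and their stringy cohomology. Section \ref{sec:LG} computes the two filtrations. Section \ref{sec:mirror} proves the main theorems and treats the example of two cubics.

\section{The Doran--Thompson conjecture}\label{sec:filt}

We use Saito's mixed Hodge modules \cite{Sa1} on complex varieties, and all functors are derived. A complex is called \emph{pure} if it is pure of weight $0$. Proper direct images preserve purity. A pure complex is a direct sum of objects $\mathcal M[-w]$ with $\mathcal M$ simple of weight $w$. Hence \emph{a pure complex is determined up to isomorphism by its class in the Grothendieck group}. This group is a free $\Z[\LL^{\pm1}]$-module, where $\LL=[\Q(-1)]$.

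For an irreducible variety $V$ we put $I_V=IC_V[-\dim V]$. For a polynomial $a=\sum a_jx^j$ with non-negative integer coefficients we put
\[
\TT(a)=\bigoplus_j\Q(-j)[-2j]^{\oplus a_j}.
\]
Both complexes are pure. The Hodge--Deligne polynomial of a complex $H$ of mixed Hodge structures is $E(H)=\sum(-1)^kh^{p,q}(H^k)u^pv^q$. For a variety, $E$ refers to cohomology with compact supports.

\subsection{The weight filtration}
Let $S$ be a Zariski neighbourhood of $0$ in the $t$-line, which we shrink freely, and put $S^*=S\setminus\{0\}$. Let $f\colon\cX\to S$ be projective. We take cohomology with coefficients in a pure complex $\cF$ on $\cX$. The groups $H^k(X_t)$ form a variation of Hodge structure of weight $k$ on $S^*$. Its limit is $H^k_{\lim}(X)$, and $W$ is the monodromy filtration of $\nu$ centred at $k$.

We write $H^k(\cX)$ for the cohomology of the preimage of a small disc, with the mixed Hodge structure of $H^k(X_0)$. The pure complex $f_*\cF$ is the sum of the shifted intermediate extensions of the above variations and of a complex $\bigoplus_k\Ph^k[-k]$ supported at $0$. Here $\Ph^k$ is a Hodge structure of weight $k$, the \emph{phantom cohomology} \cite{KL}. If the monodromy is unipotent, the only non-zero graded pieces of the perverse Leray filtration of $f$ are therefore
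\begin{equation}\label{eq:CS}
\Gr^P_kH^k(\cX)=\Ph^k,\qquad\Gr^P_{k+1}H^k(\cX)=\ker\big(\nu|H^k_{\lim}(X)\big).
\end{equation}
In \eqref{DT1}, the group $H^k_{\lim}(X)$ is placed in perverse degree $k$.

\subsection{The perverse filtration}
Let $\pi\colon Y\to B$ be a morphism of projective varieties, with $B$ embedded in a projective space. Let $L$ denote both $\pi^*\mathcal O(1)$ and the cup product with its Chern class. We take coefficients in a pure complex $\cF$ on $Y$. Then $\pi_*\cF\cong\bigoplus_l\cP_l[-l]$, where $\cP_l$ is a Hodge module of weight $l$, and
\[
P_lH^k(Y)=\bigoplus_{l'\le l}H^{k-l'}(B,\cP_{l'}).
\]
The next two lemmas are standard; compare \cite{dCM,DT}.

\begin{lem}\label{lem:jordan}
Let $H^*(Y)=\bigoplus_lH^*_l$ be a decomposition into graded $L$-stable subspaces such that $L^b\colon H_l^{l-b}\to H_l^{l+b}$ is bijective for all $l$ and all $b\ge0$. Then $P_lH^k(Y)=\bigoplus_{l'\le l}H^k_{l'}$.
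\end{lem}

\begin{proof}
The filtration $G^b=\bigoplus_{k-l\ge b}H^k_l$ satisfies $LG^b\subset G^{b+2}$ and $L^b\colon\Gr_G^{-b}\cong\Gr_G^b$. These properties determine it \cite[1.6.1]{Del}. By the hard Lefschetz theorem, the spaces $H^{k-l}(B,\cP_l)$ form one such decomposition.
\end{proof}

Let $Z$ be the preimage of a general hyperplane section $B'$ of $B$, and put $U=Y\setminus Z$. Let $\rho\colon H^k(Y)\to H^k(Z)$ be the restriction. Its cokernel $\Van^k$ is a Hodge structure of weight $k$, the \emph{vanishing cohomology}.

\begin{lem}\label{lem:U}
We have $\ker\rho=\ker L$. The group $H^k_c(U)$ has weights $k-1$ and $k$. Its weight $k-1$ part is $\Van^{k-1}$ and lies in $\Gr^P_k$, while
\[
\Gr^W_k\Gr^P_lH^k_c(U)=\ker\big(L|\Gr^P_lH^k(Y)\big).
\]
\end{lem}

\begin{proof}
Fix $\cP=\cP_l$. As $B'$ is general, $L$ is the composite of the restriction and Gysin maps
\[
H^b(B,\cP)\xrightarrow{\rho_b}H^b(B',\cP|_{B'})\xrightarrow{\gamma_b}H^{b+2}(B,\cP)(1).
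\]
By Artin vanishing on $B\setminus B'$, the map $\rho_b$ is injective for $b\le-1$ and bijective for $b\le-2$, and $\gamma_b$ is bijective for $b\ge0$. By hard Lefschetz, $L$ is injective for $b\le-1$ and surjective for $b\ge0$. So $\ker\rho_b=\ker L$ for all $b$, and $\coker\rho_b=0$ for $b\ne-1$. The lemma follows from the exact sequence
\[
0\to\coker\rho_{b-1}\to H^b_c(B\setminus B',\cP)\to\ker\rho_b\to0,\qquad b=k-l.\qedhere
\]
\end{proof}

\subsection{A reformulation}

\begin{prop}\label{prop:reform}
Let $\cX$ and $Y$ be as above, with unipotent monodromy, and assume \eqref{DT1}. Then $\nu$ and $L$ have the same order of nilpotency, and \eqref{DT2} is equivalent to
\begin{equation}\label{eq:PhVan}
E(\Ph^*;u,v)=(-1)^{n+1}u^nv\,E(\Van^*;u^{-1},v).
\end{equation}
\end{prop}

\begin{proof}
Put $d(p,l,k)=\dim\Gr_F^p\Gr^P_lH^k(Y)$. By \eqref{DT1} it equals $\dim\Gr_F^{n-p}\Gr^W_{n+l-2p}H^{n+k-2p}_{\lim}(X)$. Both orders of nilpotency are one more than the largest $k-l$ with $d(p,l,k)\ne0$. The kernel of $L$ on the first space and the kernel of $\nu$ on the second both have dimension $d(p,l,k)-d(p+1,l,k+2)$ if $k\ge l$, and both vanish otherwise. By \eqref{eq:CS} and Lemma \ref{lem:U}, this is \eqref{DT2} for $q=k$.

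For $q\ne k$, both sides of \eqref{DT2} vanish unless $q=k-1$ and $l=k$. The remaining identities read $h^{a,b}(\Van^{a+b})=h^{n-a,b+1}(\Ph^{n-a+b+1})$. By purity they are equivalent to \eqref{eq:PhVan}.
\end{proof}

\section{Batyrev--Borisov mirror pairs}\label{sec:BB}

\subsection{Toric varieties and stringy cohomology}
Cones are rational, polyhedral and pointed, and $|\sigma|$ is the dimension of $\sigma$. A fan $\Sigma$ defines a toric variety $\bP(\Sigma)$ with orbits $O_\sigma$ and orbit closures $V(\sigma)$. We write $[O_\sigma]$ for the class of the extension by zero of $\Q_{O_\sigma}$. For $\sigma\le\sigma'$, let $g_{\sigma\sigma'}$ be Stanley's $g$-polynomial of the interval $[\sigma,\sigma']$, and let $g^*_{\sigma\sigma'}$ be that of the opposite poset. We use two known facts.
\begin{itemize}
\item The cohomology sheaves of $I_{V(\sigma)}$ are constant on orbits, and \cite{Fie,Sa2}
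\begin{equation}\label{eq:IC}
[I_{V(\sigma)}]=\sum_{\sigma'\ge\sigma}g_{\sigma\sigma'}(\LL)[O_{\sigma'}].
\end{equation}
\item The inverse of the triangular matrix $g=(g_{\sigma\sigma'})$ is given by \cite[Corollary 8.3]{Sta}
\begin{equation}\label{eq:inv}
(g^{-1})_{\sigma\sigma'}=(-1)^{|\sigma'|-|\sigma|}g^*_{\sigma\sigma'}.
\end{equation}
\end{itemize}
It follows that a pure complex whose class is a $\Z[\LL]$-combination of the $[O_\sigma]$ has the form $\bigoplus_\sigma I_{V(\sigma)}\otimes\TT(a_\sigma)$. This applies to the direct image of any $I_{V(\sigma)}$ under a proper birational toric morphism, since the maps between orbits are trivial torus bundles; compare \cite{dCMM}.

A cone $\sigma$ is \emph{Gorenstein} if some integral linear function $\deg$ equals $1$ on the primitive generators of its rays. For such a cone, define polynomials $h^*_\sigma$ and $\ell^*_\sigma$ by
\[
h^*_\sigma(x)=(1-x)^{|\sigma|}\sum_{\xi\in\sigma}x^{\deg\xi}=\sum_{\sigma'\le\sigma}\ell^*_{\sigma'}(x)g_{\sigma'\sigma}(x),
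\]
where $\xi$ runs over lattice points. By \cite[Section 5]{BM}, where it is called $\tilde S$, the polynomial $\ell^*_\sigma$ has non-negative coefficients and satisfies
\begin{equation}\label{eq:lsym}
\ell^*_\sigma(x)=x^{|\sigma|}\ell^*_\sigma(x^{-1}).
\end{equation}
For a simplicial cone it counts, by degree, the lattice points of the open fundamental parallelepiped.

Let $\iota\colon X\hookrightarrow\bP$ be the zero scheme of $s$ sections of line bundles on a toric variety with torus $T$, or on an open subset of it. We call $X$ \emph{transversal} if it meets every orbit in a smooth, possibly empty, scheme of codimension $s$. Then the action map $T\times X\to\bP$ is smooth. So $X$ has the singularities of $\bP$, and $I_{V(\sigma)}|_X$ is pure. Also, for any complex $\cF$ constructible along the orbits,
\begin{equation}\label{eq:purity}
\iota^!\cF\cong\iota^*\cF[-2s](-s).
\end{equation}

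\begin{defin}[compare \cite{BM}]\label{def:stringy}
Let $\bP$ be a Gorenstein toric variety and $X\subset\bP$ transversal. Their \textbf{stringy complexes} are the pure complexes
\[
\St_\bP=\bigoplus_\sigma I_{V(\sigma)}\otimes\TT(\ell^*_\sigma),\qquad\St_X=\St_\bP|_X.
\]
\textbf{Stringy cohomology} is cohomology with coefficients in $\St_X$.
\end{defin}

By \eqref{eq:IC}, $[\St_\bP]=\sum h^*_\sigma(\LL)[O_\sigma]$. In particular $\St_\bP$ pulls back to the stringy complex of the total space of any sum of toric line bundles. For a smooth variety we put $\St=\Q$.

\begin{prop}\label{prop:crepant}
Let $X$ and $X'$ be proper over a variety $B$, each being either smooth or as in Definition \ref{def:stringy}. Suppose that they have a common resolution over $B$ on which their relative canonical divisors agree. Then $\St_X$ and $\St_{X'}$ have isomorphic direct images on $B$.
\end{prop}

\begin{proof}
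Take a log resolution of $X$ whose divisors $E_j$ have log discrepancies $a_j$, and let $E_J^\circ$ be its open strata. Form the class
\[
\sum_J[E_J^\circ\to X]\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}
\]
in the Grothendieck group of mixed Hodge modules on $X$, tensored with $\Q(\LL)$. It is the Hodge realization of the relative stringy motive, which does not depend on the resolution \cite{Bat,dFLNU}. So the classes attached to $X$ and $X'$ have the same image on $B$.

Now use the pullback to $X$ of a toric resolution of $\bP$. A ray with primitive generator $\xi$ has log discrepancy $\deg\xi$. Summing over the cones of the resolution whose relative interiors lie in the relative interior $\sigma^\circ$ of $\sigma$, we find that the coefficient of $[X\cap O_\sigma]$ is
\[
(\LL-1)^{|\sigma|}\sum_{\xi\in\sigma^\circ}\LL^{-\deg\xi}=h^*_\sigma(\LL),
\]
by Ehrhart reciprocity. So the class is $[\St_X]$. The two direct images are thus pure complexes with the same class.
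\end{proof}

In particular, $p_*\St_{\bP'}\cong\St_\bP$ for a proper crepant birational toric morphism $p\colon\bP'\to\bP$.

\subsection{The Cayley construction}
For a cone $C$ in a lattice of characters, let $\C[C]$ be its semigroup algebra, $A_C=\Spec\C[C]$, and $T_C\subset A_C$ the open torus. If $C$ is a face of a full-dimensional cone $\Gamma$ and $C^*\le\Gamma^\vee$ is the dual face, then $A_C=V(C^*)$ inside $A_\Gamma=\bP(\Gamma^\vee)$. So \eqref{eq:IC} becomes
\begin{equation}\label{eq:ICdual}
[I_{A_C}]=\sum_{C'\le C}g^*_{C'C}(\LL)[T_{C'}].
\end{equation}
For a Laurent polynomial $\sw$, let $\sw_C$ be the sum of its terms with exponent in $C$. If $C$ is Gorenstein and $\sw_C$ is homogeneous of degree one, we call $\sw$ \emph{nondegenerate on $C$} if, for every face $C'\ne0$ of $C$, the polynomial $\sw_{C'}$ has no singular zero on $T_{C'}$. This holds for general coefficients.

Let $Q_1,\dots,Q_s$ be lattice polyhedra with a common pointed recession cone and full-dimensional sum. Their \emph{Cayley cone} $\Gamma$ is the closed convex cone spanned by the sets $Q_i\times e_i$, where $e_1,\dots,e_s$ is the basis of $\Z^s$. Let $\Sigma$ be a subdivision of the normal fan of $\sum Q_i$. Each $Q_i$ defines a line bundle $L_i$ on $\bP=\bP(\Sigma)$, with support function $\psi_i(\xi)=-\min\langle Q_i,\xi\rangle$. The total space $\bV$ of $\bigoplus L_i^{-1}$ is toric. Its fan consists of the cones
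\[
\{(\xi,b):\xi\in\sigma,\ b_i\ge\psi_i(\xi)\text{ for all }i\},\qquad\sigma\in\Sigma,
\]
and their faces. It subdivides $\Gamma^\vee$, so there is a proper birational morphism $\bV\to A_\Gamma$. Sections $f_i$ of $L_i$ define the \emph{potential} $\sw=\sum y_if_i\in\C[\Gamma]$, where $y_i$ is the character $e_i$.

\begin{lem}\label{lem:cayley}
\begin{enumerate}
\item If $\Sigma$ is the normal fan of $\sum Q_i$, the graph of $(\psi_i)$ over each cone of $\Sigma$ is a face of $\Gamma^\vee$. If in addition $\Gamma^\vee$ is Gorenstein and the $e_i^*$ have degree one, then $\bP$ is Gorenstein, $\bV\to A_\Gamma$ is crepant, and $\omega_\bP\otimes L_1\otimes\dots\otimes L_s$ is trivial.
\item Let $\xi\in\sigma^\circ$, and let $f_i^\xi$ be the part of $f_i$ supported on the face $Q_i^\xi$ where $\xi$ is minimal. The schemes $\{f_i=0:i\in J\}$, for $J\ne\emptyset$, are all transversal to $O_\sigma$ if and only if none of the polynomials $\sum_{i\in J}y_if_i^\xi$ has a singular zero on the torus. In particular, if the $Q_i$ are bounded, these schemes are all transversal if and only if $\sw$ is nondegenerate on $\Gamma$.
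\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\xi\in\sigma^\circ$ and points $\mu_i$ in the relative interior of $Q_i^\xi$. The element $\sum(\mu_i,e_i)$ of $\Gamma$ vanishes on $\Gamma^\vee$ exactly along the graph over $\sigma$. The rays of $\bV$ are the $e_i^*$ and the graphs over the rays of $\Sigma$. Under the additional hypothesis their primitive generators all have degree one, which gives the remaining claims.

(2) A singular zero of $\sum_{i\in J}y_if_i^\xi$ is a common zero of the $f_i^\xi$, $i\in J$, together with a linear relation among their differentials with all coefficients non-zero. When the $Q_i$ are bounded, these polynomials are exactly the $\sw_C$ for the faces $C\ne0$ of $\Gamma$.
\end{proof}

\subsection{Degenerations and fibrations}
Put $\bar M=M\oplus\Z^r$ and $\bar N=N\oplus\Z^r$. The polytopes of dual nef-partitions contain the origin, and their Cayley cones are dual to each other \cite{BB2}. We denote these cones by $K\subset\bar M_\R$ and $K^\vee\subset\bar N_\R$. They are Gorenstein of dimension $n+2r$, with degree functions $\sum e_i^*$ and $\sum e_i$.

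\begin{defin}\label{def:height}
A \textbf{height function} on $K$ is a function $\varphi=-\min_{\xi\in\Xi}\langle\,\cdot\,,\xi\rangle$, where $\Xi\subset\bar N$ is a finite set of elements of degree zero, with the following property. If $\cC$ is the fan formed by the maximal domains of linearity of $\varphi$ in $K$ and their faces, then every ray of $\cC$ is generated by a lattice point of degree one.
\end{defin}

From now on, $C$ denotes a face of $K$ and $D$ a cone of $\cC$. Let
\[
\hat K=\{(\mu,k)\in K\times\R:k\ge\varphi(\mu)\}.
\]
Its faces are the \emph{lower faces} $\tilde D$, the graphs of $\varphi$ over the cones $D$, and the \emph{vertical faces} $\hat C=\hat K\cap(C\times\R)$. The dual cone $\hat K^\vee$ is generated by $K^\vee\times0$ and $\Xi\times1$. So it is Gorenstein, with degree function $(\xi,k)\mapsto\deg\xi+k$. The face dual to $\hat C$ is $C^*\times0$. We denote the face dual to $\tilde D$ by $D^\dagger$, so that
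\begin{equation}\label{eq:dims}
|C|+|C^*|=n+2r,\qquad|D|+|D^\dagger|=n+2r+1.
\end{equation}

\begin{lem}\label{lem:adm}
A lattice polytope $\nabla_0\subset N_\R$ is admissible if and only if $\Xi=\nabla_0\cap N$ defines a height function. In this case $\hat K^\vee$ is the Cayley cone of $\nabla_1,\dots,\nabla_r,\nabla_0$.
\end{lem}

\begin{proof}
The description of $\hat K^\vee$ is clear for any $\nabla_0$. Apply the Cayley construction to $\nabla_1,\dots,\nabla_r$ on $\bP_{\nabla+\nabla_0}$. Admissibility means that all rays of $\bV$ have primitive generators of degree one. The fan of $\bV$ refines $\cC$, so every ray of $\cC$ is a ray of $\bV$. Conversely, a ray of $\bV$ other than the $e_i$ lifts to a lower face of $\hat K$, by Lemma \ref{lem:cayley}(1) for the $r+1$ polytopes. So it is a ray of $\cC$.
\end{proof}

Let $\varphi$ be a height function. The cone $\hat K$ is generated by $(0,1)$ and the lifts of the rays of $\cC$. Hence it is the Cayley cone of the lattice polyhedra
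\[
\hat\Delta_i=\{(\mu,k)\in\Delta_i\times\R:k\ge\varphi(\mu,e_i)\}.
\]
Let $\hat\bP$ be the toric variety of $\sum\hat\Delta_i$. The character $t=(0,1)$ defines a projective morphism $\hat\bP\to\mathbb A^1$ whose fibres over $t\ne0$ are $\bP_\Delta$. Choose polynomials $c_\mu\in\C[t]$, indexed by the lattice points $\mu\in K$ of degree one, such that $\sum c_\mu(0)x^\mu$ is nondegenerate on every cone of $\cC$. Put
\[
\sw_t=\sum_\mu c_\mu(t)\,t^{\varphi(\mu)}x^\mu=\sum_iy_if_i,\qquad\cX=\{f_1=\dots=f_r=0\}\subset\hat\bP|_S.
\]
For an admissible $\nabla_0$ and constant $c_\mu$, this is the family \eqref{eq:family}.

\begin{prop}\label{prop:model}
After shrinking $S$, the following hold.
\begin{enumerate}
\item The variety $\cX$ is transversal, $\omega_\cX$ is trivial, and $\sw_t$ is nondegenerate on $K$ for $t\in S^*$.
\item The monodromy on the stringy cohomology of $X_t$ is unipotent.
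\item The pullback of $\cX$ to a projective crepant toric resolution of $\hat\bP$, if one exists, is a $K$-trivial semistable degeneration.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cayley}(1), the cones of $\hat\bP$ are faces of $\hat K^\vee$. So their rays have primitive generators of the form $(\xi,0)$ or $(\xi,1)$. The same is true for a crepant subdivision.

(1) For an orbit over $t=0$, the polynomials in Lemma \ref{lem:cayley}(2) are the parts of $\sw_t$ on lower faces of $\hat K$. So $\cX$ and all partial intersections are transversal to such orbits. These are also orbits of the subtorus $T=\ker t$. Transversality to the $T$-orbit of a point says that the derivatives of the equations along the vector fields of $T$ have maximal rank. This condition is open, so by properness it holds over a neighbourhood $S$ of $0$. Lemma \ref{lem:cayley} and adjunction now give (1).

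(2) We have just seen that $T\times\cX\to\hat\bP$ is smooth. Nearby cycles commute with smooth pullback and proper direct image. So it suffices to show that the monodromy is trivial on each stalk of the nearby cycles of $\St_{\hat\bP}$. A point over $t=0$ is fixed by the one-parameter subgroup of some ray $(\xi,1)$. This subgroup acts on $t$ with weight one, and $\St_{\hat\bP}$ is equivariant. So its circle action trivializes the local Milnor fibration together with the coefficients.

(3) The central fibre of the resolution is a reduced simple normal crossing divisor, and the pullback of $\cX$ is transversal.
\end{proof}

\subsection{Examples}\label{sec:ex}
\textbf{(A) Maximal degenerations.} The polytope $\nabla_0=\nabla$ is admissible, and $L$ is ample. For $r=1$ the family \eqref{eq:family} is the usual degeneration of an anticanonical hypersurface to the toric boundary.

\smallskip
\noindent\textbf{(B) Unions of hypersurfaces.} Partition the coordinates of $\mathbb P^{n+1}$ into non-empty sets $J_1,\dots,J_r$ of sizes $d_i$. Take the fibre product over $\mathbb P^{n+1}$ of the bundles $\mathbb P(\mathcal O\oplus\mathcal O(d_i))$ for $i<r$, with fibre coordinates $[s_i:s_i']$ such that $s_i'/s_i$ has degree $d_i$. This is a toric Fano manifold. The sets $J_i\cup\{s_i\}$ for $i<r$, together with $J_r\cup\{s_1',\dots,s_{r-1}'\}$, form a nef-partition. Let $a_i(\mu)$ be the exponent of $s_i$ in the character $\mu$, and put $\nabla_0=\conv(0,-a_1,\dots,-a_{r-1})$. Then $\varphi=\max(0,a_1,\dots,a_{r-1})$.

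This polytope is admissible. Indeed, $a=(a_i)$ maps $\Delta_i$ onto the segment $[-1,0]$ of the $i$-th axis for $i<r$, and maps $\Delta_r$ onto $[0,1]^{r-1}$. The fibres are the simplices of exponents of the coordinates of $\mathbb P^{n+1}$, and their sizes add under Minkowski sums. So for $\mu\in\sum k_i\Delta_i$, every splitting of $a(\mu)$ among the summands lifts to a splitting of $\mu$. Assign the negative coordinates of $a(\mu)$ to the segments, and write its positive part using a chain of vertices of the cube. This expresses any point of $K$ as a non-negative combination of lattice points of degree one on whose cone $\varphi$ is linear. Hence Lemma \ref{lem:adm} applies.

The equations \eqref{eq:family} read
\[
s_i'=s_ih_i\quad(i<r),\qquad h_r\prod_{i<r}s_i'+t\sum_{\emptyset\ne I\subset\{1,\dots,r-1\}}g_I\prod_{i\in I}s_i\prod_{i\notin I}s_i'=0,
\]
with general forms $h_i$ and $g_I$. Eliminating the fibre coordinates gives $h_1\cdots h_r+tg=0$ in $\mathbb P^{n+1}$, with $\deg h_i=d_i$ and $g$ general. Blowing up the components of the central fibre one after another gives a projective $K$-trivial semistable model.

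\section{Hodge theory of toric Landau--Ginzburg models}\label{sec:LG}

\subsection{A fixed potential}
For a variety $V$ with a function $\sw$ and a complex $\cF$ on $V$, we consider the relative cohomology
\[
\HH(\cF)=R\Gamma\big(V,\sw^{-1}(1);\cF\big).
\]
If $p\colon V'\to V$ is proper and $V'$ carries the function $\sw\circ p$, then $\HH(p_*\cF')=\HH(\cF')$.

\begin{lem}\label{lem:trick}
In the Cayley construction, let $X=\{f_1=\dots=f_s=0\}$ and let $q\colon\bV\to\bP$ be the projection. Let $\cF$ be constructible along the orbits of $\bP$, and assume that $X$ is transversal near its support. Then
\[
\HH(q^*\cF)\cong R\Gamma(X,\cF|_X)[-2s](-s),
\]
compatibly with the Chern classes of line bundles on $\bP$.
\end{lem}

\begin{proof}
The maps $\bV\to\bP$ and $\sw^{-1}(1)\to\bP\setminus X$ are affine space bundles. So $\HH(q^*\cF)=R\Gamma(\bP,\bP\setminus X;\cF)$, and \eqref{eq:purity} applies.
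\end{proof}

In the rest of this subsection, $C$ is any Gorenstein cone and $\sw$ is nondegenerate on $C$. For $C\ne0$, let $Z_C$ be the zero locus of $\sw_C$ in the quotient of $T_C$ by the grading action. Put $\eta_0=1$ and
\[
\eta_C=(-1)^{|C|}\big(uvE(Z_C)-(uv-1)^{|C|-1}\big),\qquad\eps_C=v^{|C|}\ell^*_C(u/v).
\]
The formula of Batyrev--Borisov and Borisov--Mavlyutov for nondegenerate hypersurfaces (\cite{BB1,BM}; it is also \cite[Theorem 1.5]{KS} for the trivial subdivision) says that
\begin{equation}\label{eq:BBM}
\eta_C=\sum_{C'\le C}\eps_{C'}\,g_{C'C}(uv).
\end{equation}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item For the inclusion $j\colon T_C\to A_C$, we have $E(\HH(j_!\Q))=(-1)^{|C|}\eta_C$.
\item We have $\HH(I_{A_C})=\cV_C[-|C|]$, where $\cV_C$ is a Hodge structure of weight $|C|$ with $E(\cV_C)=\eps_C$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $C=0$ is trivial, so assume $C\ne0$.

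(1) The grading action contracts $A_C$ to its vertex, so $R\Gamma(A_C,j_!\Q)=0$. The fibre $\sw^{-1}(1)$ is the complement of the transversal hypersurface $\{\sw=0\}$ in $\Proj\C[C]$. By \eqref{eq:purity} and the localization triangle, its cohomology with coefficients in $j_!\Q$ has Hodge--Deligne polynomial $(uv-1)^{|C|-1}-uvE(Z_C)$.

(2) The grading action identifies $\{\sw\ne0\}$ with $\sw^{-1}(1)\times\C^*$, compatibly with the orbits. So $I_{A_C}[|C|-1]$ restricts to a perverse sheaf on $\sw^{-1}(1)$. Artin vanishing on $A_C$ and on $\sw^{-1}(1)$ shows that $\HH(I_{A_C})$ lies in degrees $\le|C|$.

For the other bound, let $j'\colon T_{C'}\to A_C$ run over the orbits. The complex $I_{A_C}$ is an iterated extension of the complexes $j'_*j'^!I_{A_C}$, and $j'^!I_{A_C}$ has constant cohomology sheaves in degrees $\ge|C|-|C'|$. By the product structure, $\HH(j'_*\Q)$ is the cohomology of the pair $(T_{C'},\{\sw_{C'}=1\})$. The polynomial $\sw_{C'}-1$ has a full-dimensional Newton polytope. It is nondegenerate for this polytope: on the faces containing the origin this follows from Euler's identity, and on the others it is our hypothesis. By the Lefschetz theorem for such hypersurfaces \cite[Section 3]{DK}, the pair has no cohomology in degrees below $|C'|$. So $\HH(I_{A_C})$ lies in degrees $\ge|C|$.

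Finally, \eqref{eq:ICdual} and (1) give $E(\cV_C)=\sum_{C'}(-1)^{|C|-|C'|}\eta_{C'}g^*_{C'C}(uv)$. This equals $\eps_C$ by \eqref{eq:inv} and \eqref{eq:BBM}. It is homogeneous of degree $|C|$, so $\cV_C$ is pure of that weight.
\end{proof}

For a family of nondegenerate potentials over $S^*$, we replace $R\Gamma$ by the direct image to $S^*$. The isomorphisms and triangles in the two proofs are then available on $S^*$. After shrinking $S$, all cohomology objects are admissible variations whose fibres are the groups computed above.

\subsection{A degenerating potential}
Let $\varphi$ be a height function on $K$. The fan $\cC$ defines a projective birational morphism
\[
p\colon\bP(\cC)\to\bP(K)=A_{K^\vee},
\]
and $\varphi$ defines a $p$-ample line bundle $\bar L$. Define polynomials $\lambda_{DC}$ by
\begin{equation}\label{eq:lambda}
p_*I_{V(D)}\cong\bigoplus_{C\supset D}I_{V(C)}\otimes\TT(\lambda_{DC}).
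\end{equation}
Verdier duality gives
\begin{equation}\label{eq:lamsym}
\lambda_{DC}(x)=x^{|C|-|D|}\lambda_{DC}(x^{-1}).
\end{equation}
Put $\Pi_{DC}=(x-1)^{|C|-|D|}$ if $C$ is the smallest face containing $D$, and $\Pi_{DC}=0$ otherwise. Then $p_*[O_D]=\sum_C\Pi_{DC}(\LL)[O_C]$. So \eqref{eq:IC} gives the matrix identity
\begin{equation}\label{eq:matrix}
\lambda=g_\cC\,\Pi\,g_K^{-1},
\end{equation}
where $g_\cC$ and $g_K$ are the $g$-matrices of $\cC$ and of the faces of $K$.

For the potentials $\sw_t$ of Proposition \ref{prop:model}, each $\cV_C$ is a variation of Hodge structure on $S^*$. The following is a form of \cite[Corollary 1.8]{KS}. We derive it in terms of the multiplicities \eqref{eq:lambda}.

\begin{prop}\label{prop:limit}
The limit of $\cV_C$ has Hodge--Deligne polynomial $\sum_{D\subset C}\eps_D\,\lambda_{DC}(uv)$.
\end{prop}

\begin{proof}
Let $C\ne0$. The initial degenerations of the family $Z_C(t)$ are products of tori with the smooth hypersurfaces $Z_D$ defined by $\sum c_\mu(0)x^\mu$, for $D\subset C$. In this situation \cite[Theorem 1.2 and Corollary 1.4]{KS} state that the limit of the compactly supported cohomology of $Z_C(t)$ has Hodge--Deligne polynomial
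\[
\sum_{D^\circ\subset C^\circ}(1-uv)^{|C|-|D|}E(Z_D).
\]
We also have $\sum_{D^\circ\subset C^\circ}(-1)^{|C|-|D|}=1$, by additivity of the Euler characteristic. So the limit analogue of $\eta_C$ is $\sum_D\eta_D\Pi_{DC}(uv)$. This also holds for $C=0$.

By \eqref{eq:BBM}, the row vector $(\eta_D)$ is $(\eps_D)\,g_\cC$. By the last step of the proof of Lemma \ref{lem:local}, the polynomials of the limits of the $\cV_C$ are obtained from the limit analogues of the $\eta_C$ by multiplying by $g_K^{-1}$. They therefore form the row vector $(\eps_D)\,g_\cC\Pi g_K^{-1}$, with $x=uv$. Now use \eqref{eq:matrix}.
\end{proof}

\subsection{The perverse filtration}
Let $\varphi$ come from an admissible polytope $\nabla_0$. Let $Y\subset\bP_{\nabla+\nabla_0}$ be defined by a potential $\check\sw$ that is nondegenerate on $K^\vee$. Write $\check\cV_{C^*}$ for the Hodge structures that Lemma \ref{lem:local} attaches to $\check\sw$.

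\begin{prop}\label{prop:perv}
There is an isomorphism
\begin{equation}\label{eq:decompY}
R\Gamma(Y,\St_Y)[-2r](-r)\cong\bigoplus_D\TT(\ell^*_D)\otimes H_D,\qquad H_D\cong\bigoplus_{C\supset D}\TT(\lambda_{DC})\otimes\check\cV_{C^*}[-|C^*|].
\end{equation}
The operator $L$ acts through the factors $H_D$, and satisfies hard Lefschetz on $H_D$ with centre $n+2r-|D|$. The decomposition splits the perverse Leray filtration of $\pi$. A summand of $H^k(Y,\St_Y)$ indexed by the monomial $x^j$ of $\lambda_{DC}$ has perverse degree $l$ given by
\begin{equation}\label{eq:pervdeg}
k-l=2j-(|C|-|D|).
\end{equation}
For a family of such potentials over $S^*$, all of this holds for variations of Hodge structure.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trick}, the left side of \eqref{eq:decompY} is $\HH(\St_\bV)$. As in the proof of Lemma \ref{lem:adm}, the map $\bV\to A_{K^\vee}$ factors through a crepant morphism $\bV\to\bP(\cC)$. Proposition \ref{prop:crepant} gives
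\[
\HH(\St_\bV)\cong\HH(\St_{\bP(\cC)})=\bigoplus_D\TT(\ell_D^*)\otimes H_D,\qquad H_D:=\HH(I_{V(D)}).
\]
The line bundles $\bar L$ and $L$ have the same pullback to $\bV$. Multiplication by $c_1(\bar L)$ is a natural transformation of complexes on $\bP(\cC)$. So $L$ acts through the factors $H_D$.

We have $H_D=\HH(p_*I_{V(D)})$ and $V(C)=A_{C^*}$. So the formula for $H_D$ follows from \eqref{eq:lambda} and Lemma \ref{lem:local}. The same lemma shows that $\HH$ sends each perverse cohomology sheaf of $p_*IC_{V(D)}$ to a complex in degree zero. Hence, with $c=\dim V(D)=n+2r-|D|$, there are functorial identifications
\[
H_D^{c+b}=\HH\big({}^p\mathcal H^b(p_*IC_{V(D)})\big).
\]
As $\bar L$ is $p$-ample, the relative hard Lefschetz theorem shows that $L^b\colon H_D^{c-b}\to H_D^{c+b}(b)$ is bijective.

Lemma \ref{lem:jordan} now applies, and a class coming from $H_D^{c+b}$ has $k-l=b$. For the given summand, $c+b=2j+|C^*|$, which is \eqref{eq:pervdeg}. In a family only the potential varies, while the toric decompositions are fixed. So the same argument applies over $S^*$.
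\end{proof}

\section{The mirror correspondence}\label{sec:mirror}

In Sections \ref{sec:first} and \ref{sec:second}, cohomology means stringy cohomology.

\subsection{Exchanging the two filtrations}\label{sec:first}
Let $\Delta_0$ and $\nabla_0$ be admissible. The height function of $\nabla_0$ gives a family $X_t$, which we pull back to $\bP_{\Delta+\Delta_0}$ and equip with the morphism defined by $\Delta_0$. Exchanging the roles of $M$ and $N$ gives a family $Y_t\subset\bP_{\nabla+\nabla_0}$ with the morphism defined by $\nabla_0$. By Proposition \ref{prop:perv}, the perverse filtrations consist of subvariations, so they pass to the limits. Put
\[
PW_Y(u,s,w,z)=\sum\dim\big(\Gr_F^p\Gr^W_q\Gr^P_lH^k_{\lim}(Y)\big)\,u^ps^kw^{q-k}z^{k-l},
\]
and define $PW_X$ in the same way. Comparing coefficients in the next statement gives Theorem \ref{intro:double}.

\begin{thm}\label{thm:A}
We have $PW_X(u,s,w,z)=(us)^nPW_Y(u^{-1}s^{-2},s,z^{-1},w^{-1})$.
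\end{thm}

\begin{proof}
For a face $C$ of $K$, put
\[
\Lambda_C(u,z)=\sum_{D\subset C}\ell^*_D(u)\,\lambda_{DC}(uz^2)\,z^{|D|-|C|}.
\]
Up to a change of variables, this is the local limit mixed $h^*$-polynomial of \cite{KS}. Define $\check\Lambda_{C^*}$ in the same way from the subdivision of $K^\vee$ given by $\Delta_0$. By \eqref{eq:lsym} and \eqref{eq:lamsym},
\begin{equation}\label{eq:Lsym}
\Lambda_C(u^{-1},z^{-1})=u^{-|C|}\Lambda_C(u,z),
\end{equation}
and similarly for $\check\Lambda_{C^*}$.

Take monomials $x^i$ of $\ell_D^*$ and $x^j$ of $\lambda_{DC}$. They contribute $u^{i+j}z^b$ to $\Lambda_C$, where $b=2j-(|C|-|D|)$. In Proposition \ref{prop:limit} they give a class in the limit of $\cV_C$ of Hodge degree $i+j$ and weight $|C|+b$. In Proposition \ref{prop:perv} they give a factor $\Q(-i-j)[-2i-2j]$ with $k-l=b$. Applying both propositions to both families, we obtain
\begin{align*}
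PW_Y&=(us^2)^{-r}\sum_Cs^{|C^*|}\,\Lambda_C(us^2,z)\,\check\Lambda_{C^*}(u,w),\\
PW_X&=(us^2)^{-r}\sum_Cs^{|C|}\,\Lambda_C(u,w)\,\check\Lambda_{C^*}(us^2,z).
\end{align*}
By \eqref{eq:Lsym}, the right side of the asserted identity is
\[
\sum_Cu^{n+r-|C|-|C^*|}s^{n-|C^*|}\,\Lambda_C(u,w)\,\check\Lambda_{C^*}(us^2,z).
\]
By \eqref{eq:dims}, this is $PW_X$.
\end{proof}

\subsection{Phantom and vanishing cohomology}\label{sec:second}
Now let $\Delta_0=\{0\}$, let $\nabla_0$ be admissible, and fix a nondegenerate $Y$. Let $\kappa_{DC}$ be the part of $(1-x)\lambda_{DC}(x)$ of degree at most $(|C|-|D|)/2$. This polynomial appears on both sides of the mirror, through the next lemma.

The total space $\hat\bV$ of $\bar L^{-1}$ over $\bP(\cC)$ is toric. Its cones are the $\tilde D$ and the $\tilde D+\R_{\ge0}(0,1)$, and they subdivide $\hat K$. Let $\hat p\colon\hat\bV\to\bP(\hat K)$ be the resulting morphism, and let $\hat I_D$ be the pullback of $I_{V(D)}$ to $\hat\bV$.

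\begin{lem}\label{lem:kappa}
\begin{enumerate}
\item On $\bP(\hat K)=A_{\hat K^\vee}$ we have
\[
\hat p_*\hat I_D\cong I_{A_{D^\dagger}}\oplus\bigoplus_{C\supset D}I_{A_{C^*}}\otimes\TT(\lambda_{DC}-\kappa_{DC}).
\]
\item On $A_{\hat K}$ we have
\[
[I_{A_{\hat C}}|_{t=0}]=\sum_{D\subset C}(-1)^{|C|-|D|}\kappa_{DC}(\LL)\,[I_{A_{\tilde D}}].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $i\colon\bP(K)\hookrightarrow\bP(\hat K)$ be the divisor of the ray $(0,1)$. The map $\hat p$ is an isomorphism away from it. Its reduced preimage is the zero section, on which $\hat p$ restricts to $p$. Therefore
\[
\hat p_*\hat I_D\cong I_{V(\tilde D)}\oplus\bigoplus_CI_{V(C)}\otimes\TT(\beta_{DC})
\]
for some polynomials $\beta_{DC}$. Restrict along $i$ and compare with \eqref{eq:lambda}. We see that $i^*I_{V(\tilde D)}$ is a direct summand of a pure complex, and that
\begin{equation}\label{eq:restr}
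i^*I_{V(\tilde D)}\cong\bigoplus_CI_{V(C)}\otimes\TT(\lambda_{DC}-\beta_{DC}).
\end{equation}
Fix $C$, put $m=|C|-|D|$, and write $\lambda_j$ and $\beta_j$ for the coefficients. We have $\dim V(\tilde D)-\dim V(C)=m+1$. The complex $i^*IC_{V(\tilde D)}$ lies in negative perverse degrees, so $\beta_j=\lambda_j$ for $j>m/2$. Verdier duality gives $\beta_j=\beta_{m+1-j}$. So for $j\le m/2$ we get $\beta_j=\lambda_{m+1-j}=\lambda_{j-1}$, by \eqref{eq:lamsym}. Thus $\beta_{DC}=\lambda_{DC}-\kappa_{DC}$.

(2) Take classes in \eqref{eq:restr}. By \eqref{eq:IC} and \eqref{eq:inv},
\begin{equation}\label{eq:kappa}
\kappa_{DC}=\sum_{D\subset C'\le C}(-1)^{|C|-|C'|}g_{\tilde D\hat C'}\,g^*_{C'C}.
\end{equation}
The locus $t=0$ in $A_{\hat C}$ is the union of the orbits of the lower faces. So by \eqref{eq:ICdual} and \eqref{eq:inv}, the coefficient of $[I_{A_{\tilde D}}]$ in $[I_{A_{\hat C}}|_{t=0}]$ is
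\[
\gamma=\sum_{D\le D'\subset C}(-1)^{|D'|-|D|}g_{DD'}\,g^*_{\tilde D'\hat C},
\]
evaluated at $\LL$. The interval $[\tilde D,\hat C]$ in the face lattice of $\hat K$ consists of the faces $\tilde D'$ and $\hat C'$ that occur in these two sums. Since $\tilde D\ne\hat C$, the identity \eqref{eq:inv} on this interval reads
\[
\gamma+\sum_{C'}(-1)^{|C'|+1-|D|}g_{\tilde D\hat C'}\,g^*_{C'C}=0.
\]
By \eqref{eq:kappa}, $\gamma=(-1)^{|C|-|D|}\kappa_{DC}$.
\end{proof}

\begin{prop}\label{prop:van}
We have $(uv)^{r+1}E(\Van^*)=\sum_D(-1)^{|D^\dagger|}\,\ell^*_D(uv)\,\eps_{D^\dagger}$.
\end{prop}

\begin{proof}
The divisor $Z\subset Y$ is cut out by a general Laurent polynomial $f_0$ supported on $\nabla_0$. The potential $\check\sw+y_0f_0$ is nondegenerate on $\hat K^\vee$. Indeed, on the faces of $K^\vee$ this is our assumption on $Y$. Every other face contains a monomial of $y_0f_0$, and Bertini's theorem applies.

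Apply Lemma \ref{lem:trick} to the $r+1$ equations of $Z$. The vector bundle in question is $\bV\times_{\bP(\cC)}\hat\bV$, with $\bV$ as in Proposition \ref{prop:perv}. By base change,
\[
R\Gamma(Z,\St_Z)[-2r-2](-r-1)\cong\bigoplus_D\TT(\ell^*_D)\otimes\HH(\hat p_*\hat I_D).
\]
Lemmas \ref{lem:local} and \ref{lem:kappa}(1) now give
\begin{equation}\label{eq:EZ}
(uv)^{r+1}E(H^*(Z))=\sum_D\ell_D^*(uv)\Big((-1)^{|D^\dagger|}\eps_{D^\dagger}+\sum_{C\supset D}(-1)^{|C^*|}\beta_{DC}(uv)\,\eps_{C^*}\Big),
\end{equation}
where $\beta_{DC}=\lambda_{DC}-\kappa_{DC}$.

By hard Lefschetz on $H_D$, with centre $c$, the image of $L$ in $H_D^{c+b}$ is everything if $b>0$, and is isomorphic to $H_D^{c+b-2}(-1)$ if $b\le0$. Recall that $b=2j-(|C|-|D|)$ on the summand indexed by the monomial $x^j$ of $\lambda_{DC}$. So passing from $H_D$ to the image of $L$ keeps $\lambda_j$ if $j>(|C|-|D|)/2$ and replaces it by $\lambda_{j-1}$ otherwise. That is, it replaces $\lambda_{DC}$ by $\beta_{DC}$. Hence the terms of \eqref{eq:EZ} that involve $\beta$ add up to $(uv)^rE(\im L)$. Since $\ker L=\ker\rho$, this equals $(uv)^{r+1}E(\im\rho)$. The remaining terms give $\Van^*=\coker\rho$.
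\end{proof}

\begin{prop}\label{prop:ph}
We have $(uv)^rE(\Ph^*)=\sum_D(-1)^{|D|}\,\eps_D\,\ell^*_{D^\dagger}(uv)$.
\end{prop}

\begin{proof}
Apply the Cayley construction to $\hat\Delta_1,\dots,\hat\Delta_r$. By Lemma \ref{lem:cayley}(1), the vector bundle over $\hat\bP$ is crepant over $A_{\hat K}$. So the direct image of its stringy complex is
\[
\St_{A_{\hat K}}=\bigoplus_DI_{A_{\tilde D}}\otimes\TT(\ell^*_{D^\dagger})\ \oplus\ \bigoplus_CI_{A_{\hat C}}\otimes\TT(\ell^*_{C^*}).
\]
Lemma \ref{lem:trick} for $\cF=\St_{\hat\bP}|_{t=0}$ and proper base change give
\[
R\Gamma(X_0,\St_\cX|_{X_0})[-2r](-r)\cong\HH(\St_{A_{\hat K}}|_{t=0}).
\]
On $A_{\tilde D}\cong A_D$ the potential is $\sum_{\mu\in D}c_\mu(0)x^\mu$, which is nondegenerate. So Lemmas \ref{lem:local} and \ref{lem:kappa}(2) give
\begin{equation}\label{eq:EX}
(uv)^rE(H^*(\cX))=\sum_D(-1)^{|D|}\eps_D\,\ell^*_{D^\dagger}(uv)+\sum_C(-1)^{|C|}\ell^*_{C^*}(uv)\sum_{D\subset C}\eps_D\,\kappa_{DC}(uv).
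\end{equation}

Proposition \ref{prop:perv} for the family $X_t$, with $\Delta_0=\{0\}$, says that
\[
R\Gamma(X_t,\St_{X_t})[-2r](-r)\cong\bigoplus_C\TT(\ell^*_{C^*})\otimes\cV_C[-|C|].
\]
The variation $\cV_C$ has weight $|C|$. So the Hodge--Deligne polynomial of $\ker\nu$ on its limit is obtained from that of the limit by multiplying by $1-uv$ and keeping the terms of total degree at most $|C|$. As $\eps_D$ is homogeneous of degree $|D|$, Proposition \ref{prop:limit} shows that the result is $\sum_D\eps_D\kappa_{DC}(uv)$. Hence the second sum in \eqref{eq:EX} is $(uv)^rE(\ker\nu)$. The monodromy is unipotent by Proposition \ref{prop:model}, so \eqref{eq:CS} identifies the first sum with $(uv)^rE(\Ph^*)$.
\end{proof}

\begin{thm}\label{thm:B}
Let $\nabla_0$ be admissible, let $\cX$ be the associated degeneration, and let $Y\subset\bP_{\nabla+\nabla_0}$ be nondegenerate, with the morphism $\pi\colon Y\to B$ defined by $\nabla_0$. Then \eqref{DT1} and \eqref{DT2} hold in stringy cohomology, and $\cX$ has length $\dim B+1$.
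\end{thm}

\begin{proof}
The identity \eqref{DT1} is Theorem \ref{thm:A} for $\Delta_0=\{0\}$ and the constant family $Y$. We have $L^{\dim B+1}=0$, while $L^{\dim B}\ne0$ on the summand $IH^*(Y)$. So Proposition \ref{prop:reform} gives the length.

It remains to check \eqref{eq:PhVan}. By \eqref{eq:lsym} and \eqref{eq:dims}, the substitution $u\mapsto u^{-1}$ turns $\ell_D^*(uv)\,\eps_{D^\dagger}$ into
\[
\ell^*_D(v/u)\,v^{|D^\dagger|}\,\ell^*_{D^\dagger}\big((uv)^{-1}\big)=u^{-(n+2r+1)}\,\eps_D\,\ell^*_{D^\dagger}(uv).
\]
Also $(-1)^{|D^\dagger|}=(-1)^{n+1}(-1)^{|D|}$. So Proposition \ref{prop:van} gives
\[
(-1)^{n+1}u^nv\,E(\Van^*;u^{-1},v)=(uv)^{-r}\sum_D(-1)^{|D|}\eps_D\,\ell^*_{D^\dagger}(uv).
\]
This is $E(\Ph^*)$ by Proposition \ref{prop:ph}.
\end{proof}

\subsection{Smooth models}

\begin{cor}\label{cor:smooth}
In Theorem \ref{thm:B}, let $\cX'\to S$ be a projective $K$-trivial semistable degeneration that is birational to $\cX$ over $S$. Let $Y'$ be a smooth projective birational model of $Y$ with trivial canonical bundle, on which $\pi$ is a morphism. Then Conjecture \ref{conj} holds for $\cX'$ and $\pi\colon Y'\to B$, in ordinary cohomology.
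\end{cor}

\begin{proof}
Gorenstein toric singularities are canonical, and all four varieties have trivial canonical bundle. By the negativity lemma \cite[Lemma 3.39]{KM}, the relative canonical divisors over $\cX$ and $\cX'$ agree on a common resolution. The same holds for $Y$ and $Y'$. By Proposition \ref{prop:crepant}, $\Q_{\cX'}$ and $\St_\cX$ have isomorphic direct images on $S$, and $\Q_{Y'}$ and $\St_Y$ have isomorphic direct images on $B$. All the numbers in Conjecture \ref{conj} depend only on these direct images.
\end{proof}

\begin{rem}
Suppose that $n\ge2$, that $Y'$ is connected, and that $H^i(Y',\mathcal O)=0$ for $0<i<n$. Then adjunction gives $h^{n-1,0}(\Van^{n-1})=h^0(Y',L)-1$. By the Clemens--Schmid sequence, $h^{1,1}(\Ph^2)$ is one less than the number of components of $X_0'$. So one coefficient of \eqref{eq:PhVan} says that $X_0'$ has exactly $h^0(Y',L)$ irreducible components.
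\end{rem}

\subsection{The intersection of two cubics}
A height function need not come from a polytope in $N_\R$, and then there may be no mirror morphism. The phenomenon is the one described in \cite[Section 6]{DHT}. Our purpose here is only to verify all the hypotheses of Conjecture \ref{conj} in an example.

Let $M$ be generated by $\mu_1,\dots,\mu_6$ with the relation $\sum\mu_j=0$. Put $\Delta_1=\conv(0,\mu_1,\mu_2,\mu_3)$ and $\Delta_2=\conv(0,\mu_4,\mu_5,\mu_6)$. The dual nef-partition defines the intersection $Y$ of two cubics in $\mathbb P^5$. Its mirrors are the crepant resolutions of the closures in $\bP_\Delta$ of
\begin{equation}\label{eq:33}
t+x_1+x_2+x_3=1+x_4+x_5+x_6=0,\qquad x_1\cdots x_6=1.
\end{equation}
By \cite{BB1} they are Calabi--Yau threefolds with $h^{2,1}=h^{1,1}(Y)=1$.

\begin{prop}\label{prop:cubics}
The family \eqref{eq:33} has a projective $K$-trivial semistable model at $t=0$, of length two. No smooth projective threefold with the mirror Hodge numbers maps onto a curve. So Conjecture \ref{conj} fails for this degeneration.
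\end{prop}

\begin{proof}
Put $v_j=(\mu_j,e_1)$ for $j\le3$ and $v_j=(\mu_j,e_2)$ for $j\ge4$. The cone $K$ and the lattice $\bar M$ are generated by $e_1$, $e_2$ and the $v_j$, with the single relation $\sum v_j=3e_1+3e_2$. Define $\xi\in\bar N$ by $\xi(v_j)=0$, $\xi(e_1)=1$ and $\xi(e_2)=-1$. It has degree zero, and $K\cap\xi^\perp$ is the simplicial cone $D_0$ spanned by the $v_j$. So $\varphi=\max(0,\xi)$ is a height function, and the maximal cones of $\cC$ are $D_0+\R_{\ge0}e_i$ for $i=1,2$. Take $c_\mu=1$ on the eight generators. This gives \eqref{eq:33}. The coefficients are nondegenerate because the exponents in each cone are linearly independent.

The cone $\hat K$ and its lattice are generated by $(v_j,0)$, $(0,1)$, $(e_1,1)$ and $(e_2,0)$. Using their values $\alpha_j,k,b_1,b_2$ as coordinates, the degree one slice of $\hat K^\vee$ is
\[
\{\alpha_j,k\ge0:\ \alpha_1+\dots+\alpha_6+3k=3\}\times\{b_1,b_2\ge0:\ b_1+b_2=1\}.
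\]
This is the product of a unit segment with a lattice pyramid over the third dilate of a unimodular simplex. The existence of a regular unimodular triangulation is preserved by dilations, lattice pyramids and products \cite{HPPS}. So the slice has one. Restricting it to the faces that form the fan of $\hat\bP$ gives a projective crepant resolution of $\hat\bP$. Proposition \ref{prop:model}(3) now provides the semistable model.

The slice has only two lattice points with $k=1$. So the central fibre has at most two components, and $\nu^2=0$. The point $e_1+e_2=\frac13\sum v_j$ lies in the open parallelepiped of $D_0$, so $\eps_{D_0}\ne0$. The map $p$ contracts $V(D_0)\cong\mathbb P^1$ to the fixed point, so $\lambda_{D_0K}=1+x$. All terms in Proposition \ref{prop:limit} have non-negative coefficients. Hence the limit of the weight $7$ variation $\cV_K$ has a non-zero part of weight $|D_0|=6$. As $\cV_K(2)$ is a summand of $H^3(X_t)$, we get $\nu\ne0$. So the length is two.

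Finally, a smooth projective threefold with $h^{1,1}=1$ has Picard number one, and so has no surjective morphism to a curve.
\end{proof}

\end{document}
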